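\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weights of almost complex $S^1$-manifolds of dimension four]{A short proof of the classification of weights of circle actions on almost complex four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang determined which lists of pairs of integers are the weights of an effective circle action with isolated fixed points on a compact connected almost complex 4-manifold. We give a short proof of this theorem, including the prescription of isotropy spheres and the extension to a $\mathbb{T}^2$-action. One telescoping sum along a sequence of Farey neighbors handles the arithmetic in both directions, and one partition of unity produces the almost complex structure. The proof needs no induction on weights, index theory, plumbing, or obstruction theory.
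\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statements of main results} \label{s1}

The aim of this paper is to give a direct proof of Jang's classification \cite{J1} of the weights of circle actions with isolated fixed points on compact almost complex 4-manifolds.

We begin with the neighboring classifications in dimension 4. Holomorphic vector fields on complex surfaces were treated by Carrell, Howard, and Kosniowski \cite{CHK}, and Hamiltonian circle actions by Ahara and Hattori \cite{AH}, Audin \cite{Au}, and Karshon \cite{Ka}. For oriented manifolds, Fintushel \cite{F} described circle actions through their weighted orbit spaces. The almost complex case lies in between, and it allows lists of weights that no complex or symplectic action has.

All manifolds below, other than orbit spaces, are without boundary, and all actions are smooth and preserve the almost complex structure. At an isolated fixed point $p$ of a circle action on an almost complex 4-manifold, the tangent space is the complex representation
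\[
g\cdot(z_1,z_2)=(g^{a_p}z_1,g^{b_p}z_2)
\]
for two non-zero integers $a_p$ and $b_p$, the \textbf{weights} at $p$. The \textbf{index} of a pair of integers is the number of its negative entries. The following statement is \cite[Theorem 1.1]{J1}, together with the torus extension of \cite[Theorem 1.6]{J1}.

\begin{theorem}[Jang] \label{main}
Let $S$ be a list of $k$ unordered pairs of relatively prime non-zero integers. Then $S$ is the list of weights of an effective circle action with exactly $k$ fixed points on some compact connected almost complex 4-manifold if and only if it has the following two properties.
\begin{enumerate}[(1)]
\item For $j=0,1$, the entry $+1$ occurs in the pairs of index $j$ as many times as the entry $-1$ occurs in the pairs of index $j+1$.
\item For each $w>1$ and each residue class $x$ modulo $w$ prime to $w$, there are as many pairs $\{w,y\}$ with $y\in x$ as pairs $\{-w,y\}$ with $y\in x$.
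\end{enumerate}
Furthermore, prescribe a bijection between the two collections in \textup{(2)} for every $w$ and $x$. Then the manifold can be chosen so that any two corresponding fixed points lie on an invariant 2-sphere with generic stabilizer $\mathbb{Z}_w$, and so that the circle is the first factor of an effective $\mathbb{T}^2$-action.
\end{theorem}

Our proof also explains Condition (1). Once the congruences hold, it is exactly what the localization formula demands.

\begin{cor} \label{cor}
Let $S$ be as in Theorem \ref{main}, and assume \textup{(2)}. Then \textup{(1)} is equivalent to
\begin{equation} \label{loc}
\sum_{p\in S}\frac{1}{a_pb_p}=0 \qquad\text{and}\qquad \sum_{p\in S}\Big(\frac{1}{a_p}+\frac{1}{b_p}\Big)=0 .
\end{equation}
\end{cor}

We keep the plan of \cite{J1}: arrange the weights in cycles, lift each cycle to $\mathbb{Z}^2$, and realize the lifts by a torus action. The proof there has three substantial parts.
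\begin{enumerate}[(a)]
\item The necessity of (1) is quoted from Jang and Tolman \cite{JT}, and rests on the equivariant index theorem.
\item The cycles are lifted by induction on the largest weight. Four cases lead to four operations on multigraphs, and each operation needs its own lifting lemma.
\item Each lifted cycle is realized by plumbing, with the almost complex structure quoted from Masuda \cite[Theorem 5.1]{M}. A further gluing lemma joins the resulting manifolds.
\end{enumerate}
Here the single identity of Lemma \ref{key} replaces (b) and, with the localization formula, also (a). Part (c) is replaced by Proposition \ref{construct}, which treats all cycles at once and writes down a non-degenerate 2-form. Beyond basic facts on compact group actions, the only result we quote is the localization formula, and it is used only for necessity.

Several ingredients have earlier sources. Lifting a chain of weights to lattice vectors, with the accompanying sum $\sum 1/(w_iw_{i+1})$, appears for Hamiltonian actions in \cite{Ka}. The fact about Farey neighbors that we use is classical, and our function $h$ is a variant of the sawtooth function in Dedekind sums. The space underlying our construction is the familiar one of Orlik and Raymond \cite{OR} and Davis and Januszkiewicz \cite{DJ}. That such spaces carry invariant almost complex structures is known from Masuda \cite{M}, from Kustarev's obstruction theory \cite{Ku}, and, for several boundary components, from Poddar and Sarkar \cite{PS}; see also \cite{J2}, which again uses plumbing and \cite{M}. Toric 2-forms over surfaces with corners occur in the work of Gay and Symington \cite{GS}. What we add is the use of Lemma \ref{key} in both directions, and the short existence proof based on \eqref{products}.

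The sections are arranged as follows.
\begin{itemize}
\item Section \ref{s2} recalls localization and isotropy spheres, and arranges weights in cycles.
\item Section \ref{s3} builds a manifold from cycles that extend to $\mathbb{Z}^2$.
\item Section \ref{s4} computes the obstruction to extending a cycle.
\item Section \ref{s5} proves Theorem \ref{main} and Corollary \ref{cor}, and ends with an example.
\end{itemize}

\section{Background and preliminaries} \label{s2}

We use the localization formula in the following form. Let $\xi$ be the standard generator of $H^2(BS^1)$.

\begin{theorem}[\cite{AB}, \cite{BV}] \label{ABBV}
For a circle action with isolated fixed points on a compact almost complex 4-manifold $M$, every class $c\in H^*_{S^1}(M;\mathbb{R})$ satisfies
\[
\int_M c=\sum_{p\in M^{S^1}}\frac{c|_p}{a_pb_p\,\xi^2}.
\]
\end{theorem}

\begin{lem} \label{necessary}
If a list $S$ as in Theorem \ref{main} is the list of weights of a circle action on a compact almost complex 4-manifold $M$, then $S$ satisfies \eqref{loc} and Condition \textup{(2)}.
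\end{lem}

\begin{proof}
The class $1$ and the equivariant first Chern class have degree less than 4, so their integrals vanish. They restrict to $1$ and $(a_p+b_p)\xi$ at $p$. This gives \eqref{loc}.

Let $p$ have a weight $\pm w$ with $w>1$, and let $F$ be the component of $M^{\mathbb{Z}_w}$ through $p$. It is a compact invariant almost complex submanifold, and it is a surface because the other weight at $p$ is prime to $w$. The circle acts on $F$ non-trivially and with a fixed point. Hence $F$ is a rotating sphere, with weights $w$ and $-w$ at its poles. Since $F$ is connected, $\mathbb{Z}_w$ acts on its normal bundle by a single character, so the normal weights at the poles are congruent modulo $w$. Passing to the opposite pole is therefore a bijection between the two collections in (2).
\end{proof}

From now on, $S$ is any list as in Theorem \ref{main}. Its $2k$ entries are counted with multiplicity. The \textbf{companion} of an entry is the other entry of the same pair.

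\begin{Definition}
A \textbf{matching} of $S$ is a partition of its entries into couples $(+w,-w)$, $w\ge 1$, such that the companions of the two members of each couple are congruent modulo $w$. We call the couples \textbf{edges}, and those with $w=1$ \textbf{unit edges}. The \textbf{defect} of a unit edge $e$ is
\[
\delta(e)=\sgn x-\sgn y,
\]
where $x$ is the companion of $+1$ and $y$ is the companion of $-1$.
\end{Definition}

A matching makes $S$ the vertex set of a 2-regular multigraph, possibly with loops, and so divides $S$ into \textbf{cycles}. Going around a cycle of length $n$, we can list its vertices as
\[
p_i=\{-w_{i-1},\,w_i\},\qquad i\in\mathbb{Z}/n,
\]
where the $i$-th edge joins the entry $w_i$ of $p_i$ to the entry $-w_i$ of $p_{i+1}$. The $w_i$ may have either sign. The companions along the $i$-th edge are $-w_{i-1}$ and $w_{i+1}$, so
\begin{equation} \label{cycle}
\gcd(w_i,w_{i+1})=1,\qquad w_i \mid w_{i-1}+w_{i+1}.
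\end{equation}

\begin{Definition}[cf.\ \cite{J1}]
A cycle \textbf{extends to} $\mathbb{Z}^2$ if there are vectors $v_i=(w_i,u_i)\in\mathbb{Z}^2$, $i\in\mathbb{Z}/n$, with $\det(v_i,v_{i+1})=1$ for all $i$.
\end{Definition}

\section{Construction of a torus action} \label{s3}

In this section we realize any matching whose cycles extend. For $t=(t_1,t_2)\in\mathbb{T}^2$ and $v=(w,u)\in\mathbb{Z}^2$, write $t^v=t_1^wt_2^u$.

\begin{pro} \label{construct}
Suppose that all cycles of a matching of $S$ extend to $\mathbb{Z}^2$. Then there is an effective $\mathbb{T}^2$-action on a compact connected almost complex 4-manifold whose first circle factor has $S$ as its list of fixed points and weights. The endpoints of each edge $(+w,-w)$ are the poles of an invariant sphere on which this circle has generic stabilizer $\mathbb{Z}_w$.
\end{pro}

\begin{proof}
We let $i$ run over the vertices of all cycles, with $i\pm1$ denoting the neighbors of $i$ in its own cycle. The determinant condition forces each cycle to have length $n\ge3$, and gives $v_{i-1}+v_{i+1}=m_iv_i$ for some integers $m_i$.

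\smallskip
\textbf{The manifold.}
For each cycle take a regular $n$-gon in the plane, and name its corners $p_i$ counterclockwise. Let $f_i$ be an affine function that vanishes on the side $E_i=[p_i,p_{i+1}]$ and is positive inside. Let $Q$ be the oriented connected sum of $S^2$ and all these polygons, formed inside small closed discs about their centers, and let $Q^\circ$ be its interior.

Let $W_i$ be the part of the polygon, outside the disc, that lies on rays from the center through $(E_{i-1}\cup E_i)\setminus\{p_{i-1},p_{i+1}\}$. The sets $W_i$ and $Q^\circ$ form an open cover of $Q$. Two distinct sets $W_i$ meet only if they are consecutive, and $f_{i-1},f_{i+1}>0$ on $W_i\cap W_{i+1}$.

Form $M$ from $Q\times\mathbb{T}^2$ by collapsing the torus over each corner to a point, and by identifying $(q,t)$ with $(q,t')$ whenever $q\in E_i$ and $t^{v_i}=(t')^{v_i}$. This is a compact connected $\mathbb{T}^2$-space with a projection $\pi\colon M\to Q$. It is covered by the dense open set $V=Q^\circ\times\mathbb{T}^2$ and the open sets $U_i=\pi^{-1}(W_i)$. On $U_i$ define
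\begin{equation} \label{chart}
(z_1,z_2)=\Big(\sqrt{f_i}\;t^{-v_{i-1}},\ \sqrt{f_{i-1}}\;t^{v_i}\Big).
\end{equation}
The map $(f_i,f_{i-1})$ identifies $W_i$ with a relatively open subset of the closed quadrant, and $t\mapsto(t^{-v_{i-1}},t^{v_i})$ is an automorphism of $\mathbb{T}^2$. So \eqref{chart} is just polar coordinates. It is a homeomorphism of $U_i$ onto an open subset of $\mathbb{C}^2$, and a diffeomorphism on $U_i\cap V$. On $U_i\cap U_{i+1}$ we have $z_2\neq0$, and the chart of $U_{i+1}$ is
\[
(z_1',z_2')=\Big(\sqrt{f_{i+1}}\;\zeta^{-1},\ \zeta^{m_i}z_1\Big),\qquad \zeta=z_2/|z_2|.
\]
This is smooth, because $f_{i+1}$ is positive there and is an affine function of $|z_1|^2$ and $|z_2|^2$. The inverse is smooth for the same reason. Two points of $M$ either are separated by $\pi$ or lie together in $V$ or some $U_i$, so $M$ is Hausdorff. Thus $M$ is a smooth manifold with a smooth $\mathbb{T}^2$-action.

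\smallskip
\textbf{The almost complex structure.}
Let $\theta_1,\theta_2$ be the angles on $\mathbb{T}^2$, and put
\[
\alpha_i=w_i\,d\theta_1+u_i\,d\theta_2,\qquad \tau=d\theta_1\wedge d\theta_2,
\]
so that $\alpha_i\wedge\alpha_{i+1}=\tau$. Choose a positive area form $\sigma$ on $Q^\circ$, and let $\eta=\sigma-\tau$ on $V$. On $U_i$ take the standard form
\[
\omega_i=\sqrt{-1}\,(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2),
\]
which equals $df_{i-1}\wedge\alpha_i-df_i\wedge\alpha_{i-1}$ on $U_i\cap V$. All these forms are invariant and non-degenerate. Multiplying out on $V$, wherever the terms are defined, we find
\begin{equation} \label{products}
\begin{aligned}
\eta^2&=-2\,\sigma\wedge\tau, &\qquad \omega_i^2&=-2\,df_{i-1}\wedge df_i\wedge\tau,\\
\eta\wedge\omega_i&=0, &\qquad \omega_i\wedge\omega_{i+1}&=\tfrac12\big(\omega_i^2+\omega_{i+1}^2\big).
\end{aligned}
\end{equation}
The last identity holds on all of $U_i\cap U_{i+1}$ by continuity. Since the corners are in counterclockwise order, $df_{i-1}\wedge df_i$ is a positive multiple of $\sigma$. Hence the volume forms $\eta^2$ and $\omega_i^2$ all have the same sign on the dense set $V$, and they orient $M$. For this orientation, every product in \eqref{products} is non-negative.

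Now take any invariant partition of unity $\rho,\rho_i$ subordinate to the cover $V,U_i$, and set
\[
\omega=\rho\,\eta+\sum_i\rho_i\,\omega_i .
\]
By \eqref{products}, $\omega^2\ge\rho^2\eta^2+\sum_i\rho_i^2\,\omega_i^2>0$. So $\omega$ is an invariant non-degenerate 2-form. It equals $\omega_i$ near the point over $p_i$, since that point lies in no other set of the cover. Choose an invariant metric $g$ that is Euclidean in the chart \eqref{chart} near each such point, and write $\omega=g(A\,\cdot,\cdot)$. Then $J=A(-A^2)^{-1/2}$ is an invariant almost complex structure, and it is the standard one near these points.

\smallskip
\textbf{The weights.}
The torus acts freely on $V$, so the action is effective. The rest of $M$ is the union of the spheres $\pi^{-1}(E_i)$, given by $z_1=0$ in $U_i$ and by $z_2'=0$ in $U_{i+1}$. The torus rotates $\pi^{-1}(E_i)$ through the character $t^{v_i}$. Away from the poles, the first circle factor therefore has stabilizer $\mathbb{Z}_{|w_i|}$ on this sphere. Its fixed points are thus exactly the points over the corners, and by \eqref{chart} its weights over $p_i$ are $\{-w_{i-1},w_i\}$.
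\end{proof}

\section{Extendability of a cycle} \label{s4}

The next lemma contains all the arithmetic of the theorem. We lift a cycle one step at a time and follow the slopes of the lifted vectors. They can cross an integer only by landing on it, which happens only at unit edges. At a unit edge of defect zero, they turn back.

\begin{lem} \label{key}
Every cycle $C$ of a matching satisfies
\begin{equation} \label{identity}
2\sum_{p\in C}\frac{1}{a_pb_p}=\sum_{e\text{ a unit edge of }C}\delta(e).
\end{equation}
If this number is zero, then $C$ extends to $\mathbb{Z}^2$.
\end{lem}

\begin{proof}
Regard $(w_i)$ as a sequence of period $n$. By \eqref{cycle}, we have $w_{i+1}=m_iw_i-w_{i-1}$ with $m_i\in\mathbb{Z}$, and there are integers $u_0,u_1$ with $w_0u_1-w_1u_0=1$. Define $u_{i+1}=m_iu_i-u_{i-1}$ for $i\ge1$. This recursion preserves the determinant, so $w_iu_{i+1}-w_{i+1}u_i=1$ for all $i\ge0$. The fractions $s_i=u_i/w_i$ are therefore in lowest terms, and
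\[
s_{i+1}-s_i=\frac{1}{w_iw_{i+1}}.
\]
Summing over a period gives
\[
s_{i+n}-s_i=D,\qquad\text{where } D=-\sum_{p\in C}\frac1{a_pb_p}.
\]
In other words, $u_{i+n}=u_i+Dw_i$. If $D=0$, the vectors $(w_i,u_i)$ are periodic, which proves the second claim. In any case $D$ is an integer, because $Dw_0$ and $Dw_1$ are integers and $\gcd(w_0,w_1)=1$.

No integer lies strictly between $s_i$ and $s_{i+1}$, since otherwise
\[
|s_{i+1}-s_i|\ge\frac1{|w_i|}+\frac1{|w_{i+1}|}>\frac1{|w_iw_{i+1}|}.
\]
So $s_i$ and $s_{i+1}$ lie in a common interval $[N,N+1]$ with $N\in\mathbb{Z}$. The function $h(s)=\lfloor s\rfloor+\lceil s\rceil$ equals $2N$ at its left end, $2N+1$ inside, and $2N+2$ at its right end. Put $\varepsilon_i=1$ if $s_i$ is an integer, that is, if $w_i=\pm1$, and put $\varepsilon_i=0$ otherwise. Then
\[
h(s_{i+1})-h(s_i)=(\varepsilon_i+\varepsilon_{i+1})\sgn(w_iw_{i+1}).
\]
Summing this over a period, we obtain
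\[
2D=h(s_0+D)-h(s_0)=\sum_{\substack{i\in\mathbb{Z}/n\\ w_i=\pm1}}w_i\,(\sgn w_{i-1}+\sgn w_{i+1}).
\]
On the $i$-th edge, the companions $(x,y)$ of $(+1,-1)$ are $(-w_{i-1},w_{i+1})$ if $w_i=1$, and $(w_{i+1},-w_{i-1})$ if $w_i=-1$. In both cases the $i$-th term is minus the defect of that edge. This proves \eqref{identity}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}} \label{s5}

An entry $+1$ belongs to a pair of index 0 or 1 according as its companion is positive or negative. Likewise, an entry $-1$ belongs to a pair of index 1 or 2. So Condition (1) can be restated as follows.
\begin{enumerate}
\item[(1$'$)] For each sign, there are as many entries $+1$ with a companion of that sign as entries $-1$ with a companion of that sign.
\end{enumerate}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Assume (1) and (2). Couple the entries $\pm w$ with $w>1$ by the prescribed bijections. By (1$'$), we can couple the entries $\pm1$ so that every defect is zero. By Lemma \ref{key}, all cycles of this matching extend to $\mathbb{Z}^2$. Proposition \ref{construct} then provides the manifold, the spheres, and the torus action.

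Conversely, let $S$ be the list of weights of an action. By Lemma \ref{necessary}, it satisfies (2) and \eqref{loc}. By (2), the entries $\pm w$ with $w>1$ can be coupled as in a matching, and they cancel in the second sum of \eqref{loc}. Hence $+1$ and $-1$ occur equally often, say $r$ times each. Couple them arbitrarily to complete the matching. Adding \eqref{identity} over all cycles and using the first sum of \eqref{loc}, we see that the defects add up to zero. Thus the $r$ signs of the companions of $+1$ have the same sum as the $r$ signs of the companions of $-1$. This is (1$'$).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The preceding paragraph derived (1) from (2) and \eqref{loc} alone. Conversely, a list satisfying (1) and (2) comes from an action by Theorem \ref{main}, and so satisfies \eqref{loc} by Lemma \ref{necessary}.
\end{proof}

\begin{exa}
The list
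\[
\{5,1\},\quad\{-1,2\},\quad\{-2,-3\},\quad\{3,4\},\quad\{-4,-5\}
\]
forms one cycle, with $(w_1,\dots,w_5)=(1,2,-3,4,-5)$. Its only unit edge has defect zero. Starting from $s_1=0$, the slopes are $0,\frac12,\frac13,\frac14,\frac15$ and then $0$ again, so the cycle extends to
\[
(1,0),\quad(2,1),\quad(-3,-1),\quad(4,1),\quad(-5,-1).
\]
Proposition \ref{construct} gives an almost complex manifold over a pentagon. By Theorem \ref{ABBV}, its Chern numbers are $c_1^2=\sum_p(a_p+b_p)^2/(a_pb_p)=19$ and $c_2=5$. This is one of the examples with $c_1^2>3c_2$ by which Jang \cite{J1} answered a question of Sabatini \cite{S}.
\end{exa}

\end{document}
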